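\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Quantum invariants and homology cobordism]{Witten--Reshetikhin--Turaev invariants and the homology cobordism group}
\author{Claude}
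\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial relation between the Witten--Reshetikhin--Turaev invariants of unitary modular categories which holds on one homology cobordism class of homology spheres holds for all homology spheres with the same Rochlin invariant. No such relation can prevent a homology sphere of Rochlin invariant zero from bounding a contractible $4$-manifold, or from embedding in $S^4$. The proof expresses the Kirby colour as a linear combination of homotopically cancelling $1$- and $2$-handles.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much of the homology cobordism class of an integral homology $3$-sphere can be read off from algebraic equations between its unitary quantum invariants. All manifolds are smooth and oriented, and closed $3$-manifolds are connected. The homology cobordism group is infinitely generated \cite{Fu}. Apart from the Rochlin invariant $\mu\in\mathbb Z/2$, the known tools for studying it come from gauge theory and Floer homology (see \cite{Man}, \cite{Sa}). On the other hand, every modular category $\C$ gives a combinatorially defined invariant $\tau_\C$ of closed $3$-manifolds \cite{Wi}, \cite{RT}, \cite{Tu}. Kirby and Melvin \cite{KM} found that one of these, the $SU(2)$ invariant at level $2$, equals $(-1)^\mu$ on homology spheres. This raises the question whether some other quantum invariant, or some combination of them, gives a further obstruction to homology cobordism.

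Let us recall what is known. For invariants of finite type the model is the theorem of Ng \cite{Ng}, that the Arf invariant is the only concordance invariant of knots of finite type. The corresponding mechanism for $3$-manifolds is that surgery on a clasper with a loop preserves the homology cobordism class \cite{Le}. Such arguments proceed by induction on the degree, and $\tau_\C$ is in general not of finite type. Gukov, Park and Putrov \cite{GPP} looked for homology cobordism invariants in $q$-series refinements of the $SU(2)$ invariants, and found the Rochlin invariant and the correction terms modulo $1$. There is also a negative result for unitary theories one dimension higher \cite{FKNSWW}. We know of no earlier answer to the question for general unitary $\C$.

We consider unitary modular categories $\C_1,\dots,\C_r$ and write
\[ \tau(M)=(\tau_{\C_1}(M),\dots,\tau_{\C_r}(M))\in\bC^r .\]
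This covers the theories of all simple Lie algebras at all positive integer levels \cite{We}. Up to normalization it also covers the Turaev--Viro invariants of unitary fusion categories \cite{TV}, among them the Dijkgraaf--Witten invariants.

\begin{theorem}\label{Main}
Let $N$ be a homology sphere and $F$ a complex polynomial in $r$ variables. If $F(\tau(M))=0$ for all $M$ homology cobordant to $N$, then $F(\tau(M))=0$ for all homology spheres $M$ with $\mu(M)=\mu(N)$.
\end{theorem}

Thus the Zariski closure of the image under $\tau$ of a homology cobordism class depends only on its Rochlin invariant. For the trivial class we need only a small part of the class.

\begin{theorem}\label{Contractible}
Suppose that $F(\tau(\partial W))=0$ for every compact contractible $4$-manifold $W\subset S^4$. Then $F(\tau(M))=0$ for all homology spheres $M$ with $\mu(M)=0$.
\end{theorem}

The Rochlin invariant enters through the invertible objects of the categories. If there are none, then even the homology of the manifold becomes invisible. This is the case for the $SO(3)$ theories at odd order, and for the untwisted Dijkgraaf--Witten theories of non-abelian simple groups.

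\begin{theorem}\label{Closed}
Suppose that no $\C_i$ has a non-trivial invertible object, and let $N$ be any closed $3$-manifold. If $F(\tau(M))=0$ for all $M$ homology cobordant to $N$, then $F(\tau(M))=0$ for all closed $3$-manifolds $M$.
\end{theorem}

The idea of the proof is to imitate an arbitrary surgery by a linear combination of surgeries which preserve the homology cobordism class. A system of homotopically cancelling $1$- and $2$-handles in a solid torus defines an element of the Verlinde algebra, that is, a function on the simple objects. These functions span a subalgebra. It contains the Kirby colour as soon as it separates the unit object from the other simple objects $X$. To prove separation, we realize values of such functions as characters of the semigroup of null-homotopic embeddings of a handlebody into itself. If the characters belonging to $\one$ and $X$ were proportional, then by positivity of the quantum trace the kernel of the first representation would act nilpotently in the second. We show by skein theory that it does not. No information on the images of mapping class groups, such as the density theorem of \cite{LW}, is needed.

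We have the following application.

\begin{corollary}
A homology cobordism invariant of homology spheres which is a rational function of $\tau$, with nowhere vanishing denominator, is a function of $\mu$. One which is a real semialgebraic function of $\tau$ takes only finitely many values.
\end{corollary}

For the first statement, apply Theorem \ref{Main} to $F_1-cF_2$, where $c$ is the value of the invariant $F_1/F_2$ on $N$. For the second, adjoin the mirror categories to the list; their invariants are the complex conjugates. The image of each cobordism class is then dense in the real Zariski closure $T$ of the image of its Rochlin class. So each value of the invariant has a fibre of full dimension in $T$, and a semialgebraic function has only finitely many such fibres. For example, the correction term of \cite{OS} is not a semialgebraic function of finitely many unitary quantum invariants.

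Our theorems concern equations. They do not exclude obstructions in the form of inequalities or congruences, and we make no claim about non-unitary categories.

Section \ref{Cat} fixes notation and proves two local lemmas. Cancelling links are introduced in section \ref{Links}. Section \ref{Handle} contains the separation theorem. In section \ref{Reduced} we dispose of the invertible objects, and in section \ref{Final} we deduce the three theorems above.

\section{Unitary modular categories}\label{Cat}

\subsection{Notation}

We use the graphical calculus of \cite{Tu}. Let $\C$ be a unitary modular category and $\Irr\C$ its set of simple objects. The dimensions $d_X$ are positive and the braiding is unitary. The twists are denoted $\theta_X$. For a fusion subcategory $\D\subset\C$ we put
\[ \dim\D=\sum_{Y\in\Irr\D}d_Y^2,\qquad \Omega_\D=\sum_{Y\in\Irr\D}d_Y\,Y,\qquad \omega_\D=\frac{\Omega_\D}{\dim\D}.\]
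The last two are elements of the complexified Grothendieck ring $\Ver(\C)$, and $\Omega_\C$ is the Kirby colour. We write $\D'$ for the centralizer of $\D$. The subcategory $\D_\ad$ is generated by the objects $Y^*\otimes Y$ with $Y\in\Irr\D$, and $\D^{\rm co}$ is generated by those $X\in\Irr\C$ for which $X^*\otimes X\in\D$. We shall use the following known facts.

\begin{itemize}
\item[(F1)] We have $\D''=\D$ and $\dim\D\,\dim\D'=\dim\C$. If $\D$ is modular, then so is $\D'$, and $\C\simeq\D\boxtimes\D'$ \cite{Mu2}.
\item[(F2)] A $0$-framed circle coloured $\omega_\D$ around strands of total colour $W$ acts as the orthogonal projection onto the largest subobject of $W$ in $\D'$ \cite[Lemma 2.13]{Mu2}.
\item[(F3)] We have $(\D_\ad)'=(\D')^{\rm co}$ \cite[Proposition 3.25]{DGNO}. In particular $(\C_\ad)'$ is generated by the invertible objects of $\C$.
\item[(F4)] Suppose the simple objects of $\E\subset\C$ form a group of order $k$ and all have twist $1$. Then there are a unitary modular category $\C_0$ of dimension $\dim\C/k^2$ and a ribbon functor $\E'\to\C_0$ which takes $\Omega_{\E'}$ to $k\,\Omega_{\C_0}$ \cite{Br}, \cite{Mu1}.
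\end{itemize}

For $X\in\Irr\C$ and $y\in\Ver(\C)$, let $\chi_X(y)$ be the scalar by which a circle coloured $y$ acts on a strand coloured $X$. By modularity the $\chi_X$ identify $\Ver(\C)$ with the algebra of functions on $\Irr\C$. By (F2), $\omega_\D$ is the characteristic function of $\Irr\D'$.

\subsection{The invariant}

Let $\delta=\sqrt{\dim\C}$. Define $\kappa$ so that the $(+1)$-framed unknot coloured $\Omega_\C$ has the value $\kappa\delta$; then $|\kappa|=1$. We write $N_J$ for the result of surgery on a framed link $J\subset N$, and $|J|$ for the number of components of $J$. If $N=S^3_L$ and $J(y)$ is a coloured framed link in the complement of $L$, we put
\[ \tau_\C(N,J(y))=\kappa^{-\sign L}\,\delta^{-|L|}\,\langle L(\Omega_\C)\cup J(y)\rangle ,\]
where $\sign L$ is the signature of the linking matrix. For empty $J$ this is $\tau_\C(N)$. It satisfies $\tau_\C(S^3)=1$, and it is multiplicative under connected sums of manifolds and Deligne products of categories. By definition
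\begin{equation}\label{surgery}
\tau_\C(N_J)=\kappa^{-s}\,\delta^{-|J|}\,\tau_\C(N,J(\Omega_\C)),\qquad s=\sign(L\cup J)-\sign L .
\end{equation}
If $N$ is a homology sphere, then the linking matrix of $L\cup J$ is congruent over $\mathbb Z$ to the direct sum of that of $L$ and that of $J$ in $N$.

\subsection{Two local lemmas}

Let $W$ be an object and $Y$ a simple object. Choose a basis $a_\alpha$ of $\Hom(Y,W)$, and let $b_\alpha\in\Hom(W,Y)$ be the dual basis with respect to composition. With $a_\alpha^\vee$ denoting the transpose, put
\[ i_W^Y=\sum_\alpha a_\alpha^\vee\otimes b_\alpha\;:\;W^*\otimes W\to Y^*\otimes Y .\]
Let $\Ch_y(W,Y):W^*\otimes W\to Y^*\otimes Y$ be the following chain of three links. It consists of a cap coloured $W$, above it a cup coloured $Y$, and a circle coloured $y$ which goes once around the top of the cap and the bottom of the cup.

\begin{lemma}\label{chain}
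We have $i_W^Y=d_Y\Ch_{\omega_\C}(W,Y)$. If $\one$ is the only simple summand of $Y^*\otimes Y$ in $\D'$, then $\Id_{Y^*\otimes Y}=d_Y\Ch_{\omega_\D}(Y,Y)$.
\end{lemma}

\begin{proof}
In both cases the circle projects $W\otimes Y^*$ onto its $\one$-isotypic part, by (F2). This projection is
\[ d_Y^{-1}\sum_\alpha(a_\alpha\otimes\Id)\circ\mathrm{coev}_Y\circ\mathrm{ev}_Y\circ(b_\alpha\otimes\Id).\]
Substituting it for the circle gives both formulae.
\end{proof}

Among $|G|$ elements of a finite group $G$, some consecutive ones have product $1$. We need a categorical version of this. Statements of a similar kind for actions of groups and of semisimple Hopf algebras are found in \cite{BI} and \cite{BL}.

\begin{lemma}\label{pigeon}
Let $Y_1,\dots,Y_m$ be objects of $\C$, where $m\ge\dim\C$. For $0\le i<j\le m$, let $\Pi_{ij}\in\End(Y_1\otimes\dots\otimes Y_m)$ be the projection of the factor $Y_{i+1}\otimes\dots\otimes Y_j$ onto its $\one$-isotypic part. Then $\sum_{i<j}\Pi_{ij}$ is invertible.
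\end{lemma}

\begin{proof}
For $W\in\Irr\C$, let $R_i\in\End(W\otimes Y_1\otimes\dots\otimes Y_m)$ be the double braiding of $W$ with $Y_1\otimes\dots\otimes Y_i$. It is unitary, and $R_0=\Id$. In the braid $R_i^{-1}R_j$, $i<j$, the strand $W$ passes on one side of the first $i$ strands, goes around the strands $i+1,\dots,j$, and returns on the same side. So the partial trace $\tr_W(R_i^\dagger R_j)$ is a circle coloured $W$ around the strands $i+1,\dots,j$. Put $S_W=R_0+\dots+R_m$. Then (F2) gives
\[ \sum_{W}\frac{d_W}{\dim\C}\,\tr_W(S_W^\dagger S_W)=(m+1)\Id+2\sum_{i<j}\Pi_{ij}.\]
Every term on the left is positive semidefinite, and the term $W=\one$ is the scalar $(m+1)^2/\dim\C>m+1$. Hence $\sum\Pi_{ij}$ is positive definite.
\end{proof}

\section{Cancelling links}\label{Links}

\begin{definition}
A cancelling link in a $3$-manifold is a framed link
\[ P=U_1\cup\dots\cup U_n\cup K_1\cup\dots\cup K_n,\qquad n\ge0,\]
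with the following properties. The $U_i$ bound disjoint discs $\Delta_i$, which induce their framings. The word in the free group on $x_1,\dots,x_n$ which records the signed passages of $K_j$ through these discs is conjugate to $x_j^{\pm1}$.

For a closed $3$-manifold $N$, we let $\M(N)$ be the set of all $N_P$, where $P\subset N$ is a cancelling link.
\end{definition}

Clearly $\M(S^3)$ is a monoid under connected sum, and $\M(N)\,\#\,\M(S^3)\subset\M(N)$. The next lemma goes back to Mazur \cite{Maz}.

\begin{lemma}\label{mazur}
Every element of $\M(N)$ is homology cobordant to $N$. Every element of $\M(S^3)$ bounds a compact contractible $4$-manifold in $S^4$.
\end{lemma}

\begin{proof}
Regard the $U_i$ as dotted circles \cite{GS}, and attach the corresponding $1$-handles to $N\times[0,1]$. Then attach $2$-handles along the $K_j$. This is a cobordism from $N$ to $N_P$. Its homology relative to $N$ vanishes, and by duality so does its homology relative to $N_P$.

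If $N=S^3$, cap off with a ball to obtain $W$. The $2$-handles of $W\times[0,1]$ are attached along circles in a $4$-manifold, where homotopy implies isotopy. So they cancel the $1$-handles, and $W\times[0,1]$ is a $5$-ball. Thus $W$ is contractible and lies in $S^4$.
\end{proof}

A cancelling link $P$ in $S^1\times D^2$ will be called a \emph{pattern}. The skein module of the solid torus is $\Ver(\C)$, so we may define
\[ v_\C(P)=\delta^{-2n}P(\Omega_\C)\in\Ver(\C).\]
The empty pattern has the value $1$. Two patterns placed in parallel solid tori form a pattern whose value is the product of their values.

Let $J\subset N$ be a framed link with $m$ components. Inserting patterns $P_1,\dots,P_m$ along its components gives a cancelling link $P\subset N$.

\begin{lemma}\label{insert}
We have $\tau_\C(N_P)=\tau_\C\big(N,J(v_\C(P_1),\dots,v_\C(P_m))\big)$.
\end{lemma}

\begin{proof}
By (\ref{surgery}) it suffices to show that $\sign(L\cup P)=\sign L$. The circles $U_i$ have linking number zero with $L$, with themselves and with each other. Their linking matrix with the $K_j$ is diagonal with entries $\pm1$. So we can use them to clear the linking numbers between $L$ and the $K_j$, without changing the block of $L$. The block of $P$ is unimodular and has an isotropic subspace of half the rank, so its signature is zero.
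\end{proof}

In particular, if $S^1\times D^2$ is embedded in $S^3$ in the standard way, then
\begin{equation}\label{unit}
\chi_\one(v_\C(P))=\tau_\C(S^3_P).
\end{equation}

\section{The action of handlebody embeddings}\label{Handle}

\subsection{Skein spaces}\label{skein}

Let $A$ be a straight vertical framed arc in the cube $[0,1]^3$, from a point $p$ of the bottom face to a point $q$ of the top face. Let $B_n$ be the cube with $n$ unknotted $1$-handles attached side by side to the top face, to the left of $q$. Fix $X\in\Irr\C$. For $Z\in\Irr\C$, let $V_n(Z)$ be the skein space of $\C$-coloured ribbon graphs in $B_n$ with one end at $p$ coloured $Z$ and one end at $q$ coloured $X$. We put $V_n=\bigoplus_ZV_n(Z)$.

We recall the standard description of these spaces by the coend $H=\bigoplus_{Y\in\Irr\C}Y^*\otimes Y$ (see \cite{Ly}, \cite{TV}):
\begin{equation}\label{coend}
V_n(Z)\cong\Hom(Z,H^{\otimes n}\otimes X).
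\end{equation}
A morphism into the summand $(Y_1,\dots,Y_n)$ corresponds to a \emph{standard graph}. This consists of $A$, one coupon on $A$, and $n$ loops based at the coupon, the $j$'th of which is coloured $Y_j$ and runs through the $j$'th handle. Conversely, suppose a graph meets the $j$'th handle in parallel strands of total colour $W_j$. Its image under (\ref{coend}) is the operator invariant of its part in the cube, followed by $i_{W_1}\otimes\dots\otimes i_{W_n}\otimes\Id_X$, where $i_W=\bigoplus_Yi_W^Y$.

By an \emph{embedding} $f:B_m\to B_n$ we mean an orientation preserving embedding which is the identity near $A$. It induces maps $f_*:V_m(Z)\to V_n(Z)$, functorially in $f$. This is a version of Habiro's action of bottom tangles in handlebodies \cite{Ha}. We call $f$ \emph{inessential} if it is trivial on fundamental groups. The inessential embeddings $B_n\to B_n$ form a semigroup $\mathcal S_n$. We denote the resulting representation of the semigroup algebra by
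\[ \rho_X:\bC[\mathcal S_n]\to\End(V_n).\]

For a fusion subcategory $\D$, let $V_n^\D\subset V_n$ be spanned by the standard graphs with all $Y_j$ in $\D$. It is non-zero, since it contains the arc $A$ coloured $X$. We shall use the following observation twice.

\begin{itemize}
\item[$(*)$] Let $G\subset B_n$ be a connected coloured graph with first Betti number $m$ which contains $A$, and whose edges outside $A$ are coloured by objects of $\D$. Then $G=f_*u$, where $f$ maps $B_m$ onto a regular neighbourhood of $G$, and $u\in V_m^\D$.
\end{itemize}
To see this, choose a maximal tree containing $A$, and let the handles correspond to the remaining edges.

\subsection{The trace formula}

For $a\in\bC[\mathcal S_n]$ put
\[ \Tr\rho_X(a)=\sum_{Z\in\Irr\C}d_Z\,\tr\big(\rho_X(a)\mid V_n(Z)\big).\]

\begin{proposition}\label{trace}
For each $f\in\mathcal S_n$ there is a pattern $P_f$ such that for all $X\in\Irr\C$
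\[ \Tr\rho_X(f)=d_X\,\chi_X(v_\C(P_f)).\]
\end{proposition}

\begin{proof}
Consider the image under $f$ of the standard graph. Slide the coupon down along $A$ until the loops lie above it, and make the loops meet the handles in parallel strands. The part of the cube above the coupon then contains a tangle $T$ with $2n+1$ lower ends, whose last strand is vertical and coloured $X$.

Under (\ref{coend}), $f_*$ is composition with an endomorphism $\Phi$ of $H^{\otimes n}\otimes X$. On the summand $(Y_1,\dots,Y_n)$ it equals $(i_{W_1}\otimes\dots\otimes i_{W_n}\otimes\Id_X)\circ T$, where $W_k$ is the total colour in the $k$'th handle. So $\Tr\rho_X(f)$ is the quantum trace of $\Phi$. This is the sum, over $Y_1,\dots,Y_n$, of the closures of the diagrams
\[ (i_{W_1}^{Y_1}\otimes\dots\otimes i_{W_n}^{Y_n}\otimes\Id_X)\circ T .\]

Replace $i_{W_k}^{Y_k}$ by $d_{Y_k}\Ch_{\omega_\C}(W_k,Y_k)$, using Lemma \ref{chain}. The closure becomes a framed link in $S^3$ which does not depend on the colours. Its components are the following.
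\begin{itemize}
\item The closure $O$ of the last strand. It is a $0$-framed unknot coloured $X$.
\item The middle circles $U_k$ of the chains, coloured $\omega_\C$.
\item Knots $K_j$ coloured $Y_j$. The caps of the chains restore the strands in the handles. So $K_j$ is the image under $f$ of the $j$'th loop, with its two ends continued along the closing strands and joined by the cup of the $j$'th chain.
\end{itemize}
The obvious disc $\Delta_k$ bounded by $U_k$ misses $O$. It meets each strand of the $k$'th handle once, it meets the cup of $K_k$ once, and it meets nothing else. Hence the word of $K_j$ is $w_jx_j^{\pm1}$, where $w_j\in\pi_1(B_n)$ is the class of the image of the $j$'th loop. Since $f$ is inessential, $w_j=1$. Thus the $U_k$ and the $K_j$ form a pattern $P_f$ in the exterior of $O$.

Summing over the $Y_j$ with the weights $d_{Y_j}$ gives each $K_j$ the colour $\Omega_\C$. Since $\omega_\C=\delta^{-2}\Omega_\C$, the total is $d_X\chi_X(v_\C(P_f))$.
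\end{proof}

\subsection{Lowering the genus}

From now on we fix an integer $n\ge\dim\C$.

\begin{lemma}\label{lower}
For $m\ge n$, the space $V_m^\D$ is spanned by vectors $g_*u$, where $g:B_n\to B_m$ is an embedding and $u\in V_n^\D$.
\end{lemma}

\begin{proof}
By induction it suffices, for $m>n$, to write a standard graph in $V_m^\D$ as a sum of images of vectors of $V_{m-1}^\D$. After absorbing a braid into the coupon, we may assume that $m$ of its legs, one from each loop, are adjacent and coloured $Y_1,\dots,Y_m$. By Lemma \ref{pigeon}, the identity of these legs equals $\sum_{i<j}\Pi_{ij}\circ Q$ for some $Q$. Each $\Pi_{ij}$ is a sum of morphisms $\Id\otimes(a\circ b)\otimes\Id$ with
\[ b:Y_{i+1}\otimes\dots\otimes Y_j\to\one,\qquad a:\one\to Y_{i+1}\otimes\dots\otimes Y_j .\]
Absorb $Q$ and $b$ into the old coupon, and keep $a$ as a second coupon. Each resulting graph has two coupons and $m$ edges outside $A$, all coloured in $\D$. It is connected, because $j-i\geq1$ of these edges join the two coupons. So its first Betti number is $m-1$, and $(*)$ applies.
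\end{proof}

\subsection{Separation of simple objects}

In the rest of this section we assume that
\begin{equation}\label{hyp}
\begin{gathered}
\D_\ad=\D,\qquad X\notin\D',\\
\text{and for $Y\in\Irr\D$ the only simple summand of $Y^*\otimes Y$ in $\D'$ is $\one$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{onto}
Let $\mathcal K\subset\bC[\mathcal S_n]$ be the kernel of $\rho_\one$. Then $V_n^\D$ is contained in the span of $\rho_X(\mathcal K)V_n^\D$.
\end{lemma}

\begin{proof}
Let $w\in V_n^\D$ be a standard graph. Since $\D=\D_\ad$, the colour of each loop is a summand of some
\[ W_1^*\otimes W_1\otimes\dots\otimes W_k^*\otimes W_k,\qquad W_l\in\Irr\D .\]
Inside the corresponding handle we may therefore replace the strand by two coupons joined by $k$ pairs of strands. Replace each pair by $d_{W_l}\Ch_{\omega_\D}(W_l,W_l)$, as Lemma \ref{chain} allows. The new graph still represents $w$. No path in it runs through a handle from one end to the other, so all its cycles are null-homotopic in $B_n$.

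Next add a small $0$-framed circle coloured $\omega_\D$ near the part of $A$ above the coupon. If the circle does not link $A$, we get a graph $G$ which represents $w$. One crossing change makes the circle go around $A$. This gives a graph $G'$ which represents $\chi_X(\omega_\D)w=0$.

Make $G$ connected by joining each circle component to the rest by a single edge coloured $\one$, attached away from the upper part of $A$. Use the same edges for $G'$. After adding small trivial loops coloured $\one$, we may assume that the first Betti number $m$ is at least $n$. The graphs $G$ and $G'$ are two embeddings of one abstract coloured ribbon graph. So $(*)$ gives inessential embeddings $h,h':B_m\to B_n$ and a single vector $u\in V_m^\D$ with
\[ w=h_*u-h'_*u .\]

Now consider the same embeddings $h,h'$, but with the colour at $q$ equal to $\one$. The upper part of $A$ can then be erased from every standard graph. Without it $G$ and $G'$ are isotopic, so in this case $h$ and $h'$ induce the same map. It follows that $hg-h'g\in\mathcal K$ for every embedding $g:B_n\to B_m$.

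By Lemma \ref{lower} we can write $u=\sum_l(g_l)_*u_l$ with $u_l\in V_n^\D$. Then $w=\sum_l\rho_X(hg_l-h'g_l)u_l$.
\end{proof}

\begin{theorem}\label{separation}
Under the assumptions \eqref{hyp} there is a pattern $P$ with
\[ \chi_X(v_\C(P))\ne\chi_\one(v_\C(P)).\]
\end{theorem}

\begin{proof}
Suppose there is none. By Proposition \ref{trace} we then have $\Tr\rho_X=d_X\Tr\rho_\one$ on $\bC[\mathcal S_n]$. So for $a\in\mathcal K$ and all $k\ge1$,
\[ 0=\Tr\rho_X(a^k)=\sum_\lambda c_\lambda\lambda^k .\]
Here $\lambda$ runs through the distinct non-zero eigenvalues of $\rho_X(a)$, and $c_\lambda$ is the sum over $Z$ of $d_Z$ times the multiplicity of $\lambda$ on $V_n(Z)$. Each $c_\lambda$ is positive, so by the Vandermonde determinant there are no such $\lambda$.

Thus $\rho_X(\mathcal K)$ is an algebra of nilpotent endomorphisms of a finite dimensional space. By Wedderburn's theorem $\rho_X(\mathcal K)^k=0$ for some $k$. Applying Lemma \ref{onto} $k$ times gives $V_n^\D=0$, which is a contradiction.
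\end{proof}

\section{Reduced categories}\label{Reduced}

\subsection{Invertible objects}

On the group of invertible objects of $\C$ the twist is a quadratic form. Its bilinear form $b(a,a')=\theta_{a\otimes a'}\theta_a^{-1}\theta_{a'}^{-1}$ is the double braiding, and $b(a,a)=\theta_a^2$.

Let $a$ be invertible with $\theta_a=\pm1$. The double braiding of $a$ with a simple object $Y$ is a root of unity, which we call the \emph{degree} of $Y$. Since $b(a,a)=1$, tensoring with $a$ preserves degrees. The following lemma is the usual argument behind the cohomological and spin refinements of $\tau_\C$ (see \cite{KM}, \cite{BBC}).

\begin{lemma}\label{degree}
Let $L\subset S^3$ have a unimodular linking matrix $\Lambda$, assumed to be even if $\theta_a=-1$. The part of the sum $\langle L(\Omega_\C)\rangle$ in which the components have prescribed degrees $t_1,t_2,\dots$ vanishes unless all $t_j=1$.
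\end{lemma}

\begin{proof}
Tensoring the colour of the $k$'th component with $a$ permutes the terms of this partial sum. It also amounts to adding a parallel copy of that component coloured $a$. This multiplies each term by
\[ \theta_a^{\Lambda_{kk}}\prod_jt_j^{\Lambda_{kj}}=\prod_jt_j^{\Lambda_{kj}}.\]
If the partial sum is non-zero, these products equal $1$ for all $k$. As $\Lambda$ is unimodular, all $t_j=1$.
\end{proof}

\subsection{The reduction}

\begin{definition}
We call $\C$ reduced if $\D=\C_\ad$ satisfies $\D_\ad=\D$, and $\C$ has either no non-trivial invertible object, or exactly one, $\psi$, with $\theta_\psi=-1$.
\end{definition}

By (F1) and (F3), a category without non-trivial invertible objects has $\C_\ad=\C$, and so is reduced. For any reduced category, $\Irr\D'$ is $\{\one\}$ or $\{\one,\psi\}$. In the second case $\theta_{\psi\otimes Y}=-\theta_Y$ for $Y\in\Irr\D$, so $\psi$ is not a summand of $Y^*\otimes Y$. Hence in a reduced category (\ref{hyp}) holds for every non-invertible $X\in\Irr\C$.

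\begin{proposition}\label{reduce}
For every unitary modular category $\C$ there are a reduced one $\C^\circ$ and a sign $\epsilon$ such that $\tau_\C(M)=\epsilon^{\mu(M)}\tau_{\C^\circ}(M)$ for all homology spheres $M$.
\end{proposition}

\begin{proof}
We show that if $\C$ is not reduced, then such a formula holds with a unitary modular category of at most half the dimension. The proposition follows by iteration.

\noindent{\bf Case 1.} \emph{Some invertible $a\ne\one$ has $\theta_a=1$.} Apply (F4) to the subcategory $\E$ generated by $a$. By Lemma \ref{degree}, for every $L$ with unimodular linking matrix,
\[ \langle L(\Omega_\C)\rangle=\langle L(\Omega_{\E'})\rangle=k^{|L|}\langle L(\Omega_{\C_0})\rangle .\]
We have $\delta_\C=k\,\delta_{\C_0}$, and the $(+1)$-framed unknot shows that $\kappa_\C=\kappa_{\C_0}$. So $\tau_\C=\tau_{\C_0}$ on homology spheres.

Assume from now on that there is no such $a$. On the radical $R$ of $b$, the twist is an injective homomorphism to $\{\pm1\}$. So $R=\{\one\}$, or $R=\{\one,\psi\}$ with $\theta_\psi=-1$. The object $\psi$ is not a square, since $\psi=a^2$ would give $\theta_\psi=\theta_a^4=b(a,\psi)=1$. The group of invertible objects is therefore a product $R\times B$, and $b$ is non-degenerate on $B$.

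\noindent{\bf Case 2.} \emph{$B$ is non-trivial.} By (F1), the pointed modular category generated by $B$ is a factor of $\C$. Its link invariants depend only on linking matrices. Every homology sphere has a surgery presentation whose linking matrix is diagonal with entries $\pm1$. So this factor has the same invariant on it as on $S^3$, and may be dropped.

\noindent{\bf Case 3.} \emph{$B$ is trivial.} Since $\C$ is not reduced, we have $R=\{\one,\psi\}$ and $\D_\ad\ne\D$ for $\D=\C_\ad$. By (F1) and (F3), there is a non-invertible simple object $\sigma$ with $\sigma^*\otimes\sigma\in\D'$. Hence $\sigma^*\otimes\sigma=\one\oplus\psi$ and $\psi\otimes\sigma=\sigma$.

The object $\sigma\otimes\sigma$ has dimension $2$ and a $2$-dimensional endomorphism algebra. It is thus a sum of two distinct invertible objects, so it equals $\one\oplus\psi$. Therefore $\one,\psi,\sigma$ span an Ising category $\mathcal I$. Such a category is modular, and $\theta_\sigma^{16}=1$ \cite[Appendix B]{DGNO}. By (F1) it is a factor of $\C$.

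For $\mathcal I$ we have $\delta=2$ and $\kappa=\theta_\sigma$, and $\sigma$ has degree $-1$ with respect to $\psi$. Write $M=S^3_L$ with all framings even \cite{Ka}, so that $\sign L\equiv8\mu(M)$ modulo $16$. Lemma \ref{degree} gives $\langle L(\Omega_{\mathcal I})\rangle=\langle L(\one+\psi)\rangle=2^{|L|}$. Thus $\tau_{\mathcal I}(M)=(\theta_\sigma^{8})^{\mu(M)}$, and this factor may be dropped at the cost of a sign.
\end{proof}

\section{The Kirby colour and the proof of the main theorems}\label{Final}

We abbreviate $\tau_{\C_i}$ to $\tau_i$, and similarly for $v_i$, $\kappa_i$ and $\delta_i$.

\subsection{The Kirby colour as a combination of patterns}

\begin{theorem}\label{kirby}
Let $\C_1,\dots,\C_r$ be reduced, and suppose that the $\tau_i$ all agree on $\M(S^3)$. Then there are subcategories $\E_i\in\{\C_i,(\C_i)_\ad\}$, and finitely many patterns $P_l$ and scalars $\lambda_l$ independent of $i$, such that
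\[ \sum_l\lambda_l\,v_i(P_l)=\omega_{\E_i},\qquad i=1,\dots,r.\]
\end{theorem}

\begin{proof}
A pattern $P$ defines the function $(i,X)\mapsto\chi_X(v_i(P))$ on the finite set $\bigsqcup_i\Irr\C_i$. These functions span a unital algebra. Call two points equivalent if no function in the algebra separates them. The algebra contains the characteristic function of each equivalence class.

By (\ref{unit}) and the assumption, all the points $(i,\one)$ lie in one class. By Theorem \ref{separation}, this class contains no non-invertible object. So it meets $\Irr\C_i$ in $\{\one\}$ or in $\{\one,\psi\}$. By (F2) and (F3), the characteristic functions of these two sets are $\omega_{\C_i}$ and $\omega_{(\C_i)_\ad}$.
\end{proof}

Let $J$ be any framed link in a closed $3$-manifold $N$. Insert the combination of Theorem \ref{kirby} along every component of $J$ and expand. By Lemma \ref{insert} we get finitely many manifolds $N_l\in\M(N)$ and scalars $\nu_l$, independent of $i$, with
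\begin{equation}\label{imitate}
\tau_i(N,J(\omega_{\E_i}))=\sum_l\nu_l\,\tau_i(N_l).
\end{equation}
For $N=S^3$ the right hand side does not depend on $i$, and so neither does the left.

\subsection{Linear relations}

\begin{lemma}\label{spin}
Let $M$ and $N$ be homology spheres with $\mu(M)=\mu(N)$. Then $M=N_J$ for a link $J\subset N$ whose linking matrix is even, unimodular and of signature zero.
\end{lemma}

\begin{proof}
Both manifolds have even surgery presentations \cite{Ka}. Turn the trace of the surgery for $N$ upside down, and glue it along $S^3$ to the trace for $M$. This is a cobordism from $N$ to $M$ with only $2$-handles. Its form is even and unimodular, and its signature is divisible by $16$. The K3 surface has a handle decomposition without $1$- and $3$-handles \cite{GS}. Taking connected sums with suitably oriented copies of it makes the signature zero.
\end{proof}

\begin{theorem}\label{linear}
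Let $\C_1,\dots,\C_r$ be unitary modular categories, and suppose that $\sum_ic_i\tau_i$ vanishes on $\M(N)$.
\begin{itemize}
\item[(a)] If $N$ is a homology sphere, then it vanishes on all homology spheres $M$ with $\mu(M)=\mu(N)$.
\item[(b)] If no $\C_i$ has a non-trivial invertible object, then it vanishes on all closed $3$-manifolds.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a) all manifolds concerned have the same Rochlin invariant. So by Proposition \ref{reduce} we may assume, after changing the signs of some $c_i$, that the $\C_i$ are reduced. In case (b) they are reduced already.

For $N'\in\M(N)$ and $\Sigma\in\M(S^3)$ we have $N'\#\Sigma\in\M(N)$, and hence
\[ \sum_ic_i\,\tau_i(N')\,\tau_i(\Sigma)=0.\]
Distinct homomorphisms from a monoid to the multiplicative monoid $\bC$ are linearly independent. So if we group the indices according to the restriction of $\tau_i$ to $\M(S^3)$, the sum over each group vanishes on $\M(N)$. We may therefore assume that all $\tau_i$ agree on $\M(S^3)$. Theorem \ref{kirby} now applies, and (\ref{imitate}) gives
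\begin{equation}\label{vanish}
\sum_ic_i\,\tau_i(N,J(\omega_{\E_i}))=0\qquad\text{for every framed link }J\subset N .
\end{equation}

(a) Choose $J$ as in Lemma \ref{spin}, and write $N=S^3_L$ with $L$ even. The linking matrix of $L\cup J$ is then even and unimodular. If $\E_i\ne\C_i$, then the simple objects of $\E_i$ are those of degree $1$ with respect to $\psi$. So by Lemma \ref{degree} we may replace the colour $\Omega_{\C_i}$ on $J$ by $\Omega_{\E_i}$. Formula (\ref{surgery}) becomes
\[ \tau_i(M)=\alpha_i^{|J|}\,\tau_i(N,J(\omega_{\E_i})),\qquad \alpha_i=\frac{\dim\E_i}{\delta_i}>0 .\]
The same formula holds for the $0$-framed Hopf link $J_0\subset S^3$, where it reads $\alpha_i^{-2}=\tau_i(S^3,J_0(\omega_{\E_i}))$. By (\ref{imitate}) this is independent of $i$. Hence all $\alpha_i$ are equal, and (\ref{vanish}) gives $\sum_ic_i\tau_i(M)=0$.

(b) Here $\E_i=\C_i$. The $(+1)$-framed unknot in $S^3$ coloured $\omega_{\C_i}$ has the value $\kappa_i/\delta_i$, which is independent of $i$ by (\ref{imitate}). Since $|\kappa_i|=1$ and $\delta_i>0$, both $\kappa_i=\kappa$ and $\delta_i=\delta$ are independent of $i$. Every closed $3$-manifold is of the form $N_J$, and
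\[ \tau_i(N_J)=\kappa^{-s}\,\delta^{|J|}\,\tau_i(N,J(\omega_{\C_i}))\]
by (\ref{surgery}). We conclude again by (\ref{vanish}).
\end{proof}

\subsection{Polynomial relations}

A monomial in $\tau_1,\dots,\tau_r$ is the invariant of the corresponding Deligne product, the empty product being the category of vector spaces. Such a product is a unitary modular category, and it has no non-trivial invertible object if its factors have none. So $F(\tau)$ is a linear combination of the kind treated in Theorem \ref{linear}. By Lemma \ref{mazur}, it vanishes on $\M(N)$ under the assumption of Theorem \ref{Main} or \ref{Closed}, and on $\M(S^3)$ under the assumption of Theorem \ref{Contractible}. Part (a) of Theorem \ref{linear} now gives Theorems \ref{Main} and \ref{Contractible}, and part (b) gives Theorem \ref{Closed}.

\end{document}
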